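\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[A degeneration of higher secant varieties]{A degeneration of higher secant varieties and a short proof of the Choe--Kwak characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Kwak characterized higher secant varieties of minimal degree by their equations and syzygies. We give a short proof of their theorem. It rests on one observation: if a $q$-secant variety of codimension $e$ is degenerated along the span of $e+q$ general points of the underlying variety, then the limit ideal lies in the ideal of squarefree monomials of degree $q+1$ in $e+q$ variables. Each condition in the theorem says that these two ideals are equal. We also recover the generalized $K_{p,1}$ theorem, the weak form of the generalized Bronowski's conjecture, and the characterization of del Pezzo higher secant varieties.
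\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety of minimal degree can be recognized from its homogeneous ideal in several ways:
\begin{itemize}
\item by the number of its quadrics (Castelnuovo \cite{Cas});
\item by the length of its quadratic strand (Green \cite{Gr84});
\item by its regularity (Eisenbud--Goto \cite{EG}); and
\item by property $N_p$ (Eisenbud--Green--Hulek--Popescu \cite{EGHP}).
\end{itemize}
Choe and Kwak \cite{CK} discovered that all four criteria persist for higher secant varieties, as part of what they call a matryoshka structure. The purpose of this paper is to derive their result from a single containment of ideals.

The base field $k$ is algebraically closed of characteristic zero. Let $X\subset\PP^r$ be a nondegenerate irreducible projective variety, let $q\geq1$, and let $Y=S^q(X)$ be the closure of the union of the $(q-1)$-planes spanned by points of $X$. We assume that $Y$ has codimension $e\geq1$. Write $S$ for the coordinate ring of $\PP^r$, $I$ for the ideal of $Y$, and $\beta_{i,j}(Y)=\dim\Tor_i^S(S/I,k)_{i+j}$. Property $N_{d,p}$ means that $\beta_{i,j}(Y)=0$ for $i\leq p$ and $j\geq d$. Ciliberto and Russo \cite{CR} showed that $\deg Y\geq\binom{e+q}{q}$, and $Y$ is said to have \emph{minimal degree} when equality holds. Put
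$$
b_p=\binom{p+q-1}{q}\binom{e+q}{p+q}.
$$

\begin{Thm}[{Choe--Kwak \cite[Theorem 1.1]{CK}}]\label{main}
The following are equivalent.
\begin{enumerate}
\item[\normalfont(1)] $Y$ has minimal degree.
\item[\normalfont(2)] The Betti table of $Y$ is $q$-pure Cohen--Macaulay: its nonzero entries are $\beta_{0,0}=1$ and $\beta_{p,q}=b_p$ for $1\leq p\leq e$.
\item[\normalfont(3a)] $\beta_{p,q}(Y)=b_p$ for all $p$.
\item[\normalfont(3b)] $\dim I_{q+1}=\binom{e+q}{q+1}$.
\item[\normalfont(3c)] $\beta_{p,q}(Y)=b_p$ for at least one $p$ with $1\leq p\leq e$.
\item[\normalfont(4)] The $(q+1)$-strand has length $e$, that is, $\max\{p:\beta_{p,q}(Y)\neq0\}=e$.
\item[\normalfont(5a)] $\reg Y=q+1$.
\item[\normalfont(5b)] $S/I$ has property $N_{q+1,e}$.
\end{enumerate}
\end{Thm}

The proof in \cite{CK} compares the syzygies of $Y$ with those arising from inner and tangential projections of $X$. It uses partial elimination ideals to establish an inequality and a vanishing theorem for Betti numbers. It then runs several double inductions on $(e,q)$, one of which controls the ideal of the tangent cone, starting from the known case $q=1$ (see \cite{HK}).

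The closest other results that we know are due to Ahn--Han--Kwak \cite{AHK}, with a quicker proof through Boij--S\"oderberg theory by Ha--Kwon--Lee--Park \cite{HKLP}. They give the equivalence of (2), (3a), (3c) and (5b) for schemes whose general linear sections are assumed to lie on no hypersurface of degree $q$. They do not give the implications from (1) or (4). The determinantal description in \cite{CK2} builds on \cite{CK}.

We do not follow syzygies through projections. Put $n=e+q$, take general points $z_1,\ldots,z_n\in X$, and let $\Lambda$ be their span. Choose coordinates $x_1,\ldots,x_n,y_1,\ldots,y_m$ such that $\Lambda=V(y_1,\ldots,y_m)$ and $z_i$ is the $i$-th coordinate point. For a nonzero form $f$, let $\ini(f)$ be the sum of its terms of lowest degree in $y$, and let $\ini(I)$ be the ideal generated by the $\ini(f)$ with $f\in I$. Finally, set
$$
J=(x_{i_0}x_{i_1}\cdots x_{i_q}:1\leq i_0<\cdots<i_q\leq n)\quad\text{and}\quad N=\{f|_\Lambda:f\in I_{q+1}\}.
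$$

\begin{Thm}\label{degeneration}
One always has $\ini(I)\subseteq J$. The conditions of Theorem \ref{main} are equivalent to each of the following.
\begin{enumerate}
\item[\normalfont(6)] $N$ contains a monomial.
\item[\normalfont(7)] $\ini(I)=J$.
\end{enumerate}
\end{Thm}

The two theorems are proved together, and the case $q=1$ is not assumed. The containment comes from Terracini's lemma, and it gives the lower bound on the degree and the upper bounds on Betti numbers at once. In each extremal case we then need to find only one monomial in $N$, because permuting the points $z_i$ produces all the others. The ideal $J$ defines a cone over a star configuration \cite{GHM}. A different upper bound for initial ideals of secant varieties, in terms of an initial ideal of $X$, is used by Sturmfels and Sullivant \cite{SS}.

The method also reaches two further theorems of Choe and Kwak. Neither is needed for Theorem \ref{main}. We write $X_L$ for the image of $X$ under projection from a linear space $L$.

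\begin{Thm}[{The generalized Bronowski's conjecture, weak form \cite[Theorem 1.4]{CK}}]\label{bron}
Let $z\in X$ be general. Then $Y$ has minimal degree in each of the following cases:
\begin{enumerate}
\item[\normalfont(1)] $e\geq2$ and $S^q(X_z)$ has minimal degree;
\item[\normalfont(2)] $q\geq2$ and $S^{q-1}(X_{\TT_zX})$ has minimal degree.
\end{enumerate}
\end{Thm}

For the next case after minimal degree, put
$$
d_{e,q}=\binom{e+q}{q}+\binom{e+q-1}{q-1},\qquad b'_p=b_p-\binom{e+q-p-1}{q-1}\binom{e+q-1}{p-1}.
$$
One calls $Y$ \emph{del Pezzo} if it has degree $d_{e,q}$ and sectional genus $(q-1)d_{e,q}+1$.

\begin{Thm}[{Choe--Kwak \cite[Theorem 1.2]{CK}}]\label{dP}
For $e\geq2$, the following are equivalent.
\begin{enumerate}
\item[\normalfont(1)] $Y$ is del Pezzo.
\item[\normalfont(2)] The Betti table of $Y$ is $q$-pure Gorenstein: its nonzero entries are $\beta_{0,0}=\beta_{e,2q}=1$ and $\beta_{p,q}=b'_p$ for $1\leq p\leq e-1$.
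\item[\normalfont(3a)] $\beta_{p,q}(Y)=b'_p$ for all $1\leq p\leq e$.
\item[\normalfont(3b)] $\dim I_{q+1}=\binom{e+q}{q+1}-\binom{e+q-2}{q-1}$.
\item[\normalfont(3c)] $\beta_{p,q}(Y)=b'_p$ for at least one $p$ with $1\leq p\leq e-1$.
\item[\normalfont(4)] $S/I$ has property $N_{q+1,e-1}$ and fails property $N_{q+1,e}$.
\end{enumerate}
\end{Thm}

In this case $Y\cap\Lambda$ has one more component, a reciprocal linear space $R$, and $\ini(I)=J\cap I_R$. We do not revisit the results of \cite{CK} on identifiability or on the second form of Bronowski's conjecture.

Section 2 sets up the degeneration, and Section 3 completes the proof of Theorems \ref{main} and \ref{degeneration}. Theorem \ref{bron} is proved in Section 4 and Theorem \ref{dP} in Section 5.

\section{Higher secant varieties}

\noindent{\bf Notation.} We keep the notation of the introduction and add the following.
\begin{itemize}
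\item $[n]=\{1,\ldots,n\}$. For $A\subseteq[n]$, $x_A=\prod_{a\in A}x_a$ and $\Lambda_A=\langle z_a:a\in A\rangle$.
\item $P=k[x_1,\ldots,x_n]$ is the coordinate ring of $\Lambda$. An ideal of $P$ and its extension to $S$ have the same name.
\item A form is \emph{squarefree} if it is a linear combination of the monomials $x_A$.
\item A hat denotes the affine cone.
\end{itemize}

\medskip

\noindent{\bf Standard facts.} The proof of Theorem \ref{main} relies on five textbook results.
\begin{enumerate}
\item[(F1)] \emph{Terracini's lemma} (see \cite[Section 1]{CR}). For general $z_1,\ldots,z_q\in X$ and a general point $w$ of their span, $Y$ is smooth at $w$ and $\TT_wY=\langle\TT_{z_1}X,\ldots,\TT_{z_q}X\rangle$.

\item[(F2)] \emph{Projection from a point} \cite[Chapter 5]{Mum}. If $z\in Y$ is not a vertex of $Y$, then $\pi_z:Y\dashrightarrow Y_z$ is generically finite and $\deg Y=\deg\pi_z\cdot\deg Y_z+\mult_zY$. Here $\mult_zY$ is the degree of the tangent cone, which has dimension $\dim Y$.

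\item[(F3)] \emph{Analytic independence} \cite[Theorem 14.5]{Mat}. If a homogeneous polynomial over a Noetherian local ring vanishes at a system of parameters, then its coefficients lie in the maximal ideal.

\item[(F4)] \emph{Initial ideals for a weight} \cite[Sections 3.2 and 3.3]{HH}. The rings $S/I$ and $S/\ini(I)$ have the same Hilbert function, and $\beta_{i,j}(S/I)\leq\beta_{i,j}(S/\ini(I))$. Hence their Betti tables agree if the resolution of $S/\ini(I)$ is pure.

\item[(F5)] \emph{Hochster's formula} \cite[Theorem 8.1.1]{HH}. For the Stanley--Reisner ideal $I_\Delta$ of a complex $\Delta$ on $[n]$, the module $\Tor_p(S/I_\Delta,k)$ is concentrated in the multidegrees of the monomials $x_C$, $C\subseteq[n]$, where it equals $\widetilde H^{|C|-p-1}(\Delta|_C;k)$.
\end{enumerate}

\subsection{Projections}

We need one fact about projections, and it concerns only degrees. It is due to Ciliberto and Russo \cite[Sections 3 and 4]{CR}; we include a proof. By convention, $S^0$ has degree $1$.

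\begin{Lem}\label{proj}
For general $z\in X$, the variety $S^q(X_z)$ has codimension $e-1$, the variety $S^{q-1}(X_{\TT_zX})$ has codimension $e$ if $q\geq2$, and
$$
\deg Y\geq\deg\pi_z\cdot\deg S^q(X_z)+\deg S^{q-1}(X_{\TT_zX}).
$$
\end{Lem}

\begin{proof}
The vertex of $Y$ is a proper linear subspace, so it does not contain $z$. As $Y_z=S^q(X_z)$, by (F2) it remains to bound $\mult_zY$, and we may assume $q\geq2$. Regard $z$ as a vector. Let $z(t)=z+t\xi+\cdots$ be an arc in $\widehat X$ with an arbitrary tangent vector $\xi$, and let $w$ be a sum of $q-1$ vectors of $\widehat X$. Then $z(t)+tw$ is an arc in $\widehat Y$, so $\xi+w$ lies in the tangent cone at $z$. The tangent cone therefore contains the cone over $S^{q-1}(X_{\TT_zX})$ with vertex $\TT_zX$. By (F1), a general tangent space to the latter cone is the span of $q$ general tangent spaces to $X$. So this cone has codimension $e$, and its degree is at most $\mult_zY$.
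\end{proof}

\subsection{The degeneration}

\begin{Prop}\label{key}
Each $\Lambda_A$ with $|A|=q$ is an irreducible component of $Y\cap\Lambda$. If $\Gamma$ is any component of $Y\cap\Lambda$ of dimension $q-1$, with ideal $I_\Gamma\subset P$, then $\ini(I)\subseteq I_\Gamma$. In particular,
$$
\ini(I)\subseteq\bigcap_{|A|=q}(x_i:i\notin A)=J.
$$
\end{Prop}

\begin{proof}
Let $w\in\Lambda_A$ be general. By (F1), the space $\TT_wY$ has codimension $e$ and depends only on the $z_a$ with $a\in A$. The other $e$ points $z_i$ are general on a nondegenerate variety, so they span $\PP^r$ together with $\TT_wY$. Thus $\TT_wY\cap\Lambda$ has dimension $n-1-e=q-1$, which proves the first claim.

The local ring of $S/I$ at the prime of $\Gamma$ has dimension $\dim Y-(q-1)=m$, so $y_1,\ldots,y_m$ is a system of parameters in it. Let $f\in I$, and let $d$ be the $y$-degree of $\ini(f)$. Write $f=\sum_{|\alpha|=d}c_\alpha y^\alpha$ with $c_\alpha\in S$. By (F3), each $c_\alpha$ vanishes on $\Gamma$. Hence $\ini(f)=\sum(c_\alpha|_\Lambda)y^\alpha$ lies in $I_\Gamma$.
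\end{proof}

Since $J$ is generated by forms of degree $q+1$ in $x$ alone, we have $I_q=0$, and $\ini(f)=f|_\Lambda$ for $0\neq f\in I_{q+1}$. Therefore
\begin{equation}\label{N}
I_{q+1}\cong N=\ini(I)_{q+1}\subseteq J_{q+1}.
\end{equation}

\begin{Cor}[{\cite[Theorem 4.2]{CR}}]\label{degree}
We have $\deg Y\geq\binom{e+q}{q}$. If equality holds and $z\in X$ is general, then $S^q(X_z)$ (for $e\geq2$) and $S^{q-1}(X_{\TT_zX})$ (for $q\geq2$) have minimal degree.
\end{Cor}

\begin{proof}
The variety $V(J)$ is a union of $\binom{e+q}{q}$ linear spaces of codimension $e$, so the bound follows from Proposition \ref{key} and (F4). For the rest, apply the bound to both terms in Lemma \ref{proj} and use $\binom{e+q}{q}=\binom{e-1+q}{q}+\binom{e+q-1}{q-1}$.
\end{proof}

The next lemma records that the points $z_i$ are interchangeable. Studying Koszul classes in coordinates adapted to points of $X$ goes back to Green \cite{Gr82}, and the permutation argument appears in \cite[Proposition 4.1]{CK}.

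\begin{Lem}\label{symmetry}
Let $U\subseteq P_{q+1}$ be spanned by monomials, and let $\sigma$ be a permutation of $x_1,\ldots,x_n$. If $N\cap U\neq0$, then $N\cap\sigma U\neq0$.
\end{Lem}

\begin{proof}
Consider the tuples $(z_i)\in\widehat X^n$ for which $f(\sum x_iz_i)\in U\setminus\{0\}$ for some $f\in I_{q+1}$. They form a constructible subset of an irreducible variety, so a general tuple belongs to this subset if and only if it is dense. The subsets for $U$ and $\sigma U$ differ by a permutation of the factors of $\widehat X^n$.
\end{proof}

\subsection{Syzygies}

We write the Koszul complex of $S$ as the complex of polynomial differential forms, whose differential $\delta$ is contraction with the Euler vector field. Let $\mathfrak a$ be a homogeneous ideal with $\mathfrak a_q=0$. For $p\geq1$, let $Z_p(\mathfrak a)$ be the space of $(p-1)$-forms $\eta$ with coefficients in $\mathfrak a_{q+1}$ and $\delta\eta=0$. The Koszul complex of $\mathfrak a$ has no boundaries in this degree, so
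$$
Z_p(\mathfrak a)=\Tor_{p-1}(\mathfrak a,k)_{p+q}=\Tor_p(S/\mathfrak a,k)_{p+q}.
$$

\begin{Lem}\label{star}
The Betti table of $S/J$ is the one in Theorem \ref{main}(2). The space $Z_p(J)$ is concentrated in the multidegrees of the monomials $x_C$ with $|C|=p+q$.
\end{Lem}

\begin{proof}
We have $J=I_\Delta$, where $\Delta$ consists of the subsets of $[n]$ with at most $q$ elements. For $C\neq\emptyset$, the complex $\Delta|_C$ is the $(q-1)$-skeleton of a simplex. Its reduced cohomology lies in degree $q-1$ and has dimension $\binom{|C|-1}{q}$. Now apply (F5).
\end{proof}

Let $\eta|_\Lambda$ be the form obtained from $\eta$ by setting all $y_j$ and $dy_j$ equal to zero.

\begin{Prop}\label{restriction}
The map $\eta\mapsto\eta|_\Lambda$ embeds $Z_p(I)$ in $Z_p(J)$, and the forms in its image have coefficients in $N$. In particular, $\beta_{p,q}(Y)\leq b_p$, and $\beta_{p,q}(Y)=0$ for $p>e$.
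\end{Prop}

\begin{proof}
Only injectivity needs proof. Give $y_j,dy_j$ weight $1$ and $x_i,dx_i$ weight $0$, so that $\delta$ preserves weights. Let $\eta_0\neq0$ be the part of lowest weight of a nonzero $\eta\in Z_p(I)$. It is a cycle with coefficients in $\ini(I)\subseteq J$. By Lemma \ref{star} it has weight $0$, so $\eta|_\Lambda=\eta_0\neq0$.
\end{proof}

\section{Higher secant varieties of minimal degree}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{degeneration}]
The containment $\ini(I)\subseteq J$ is Proposition \ref{key}. We prove
$$
(6)\Rightarrow(7)\Rightarrow(2)\Rightarrow
\left\{\begin{array}{c}
(1)\\
\text{(3a)}\Rightarrow\text{(3b)}\Rightarrow\text{(3c)}\\
\text{(5a)}\Rightarrow\text{(5b)}\Rightarrow(4)
\end{array}\right\}\Rightarrow(6),
$$
where each row in braces implies (6) separately.

$(6)\Rightarrow(7)$. By \eqref{N}, a monomial in $N$ is one of the generators of $J$. By Lemma \ref{symmetry}, all these generators lie in $N\subseteq\ini(I)$.

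$(7)\Rightarrow(2)$. This follows from Lemma \ref{star} and (F4).

Condition (2) implies (1), since $S/I$ then has the Hilbert function of $S/J$. The implications $(2)\Rightarrow\text{(3a)}\Rightarrow\text{(3b)}\Rightarrow\text{(3c)}$ and $(2)\Rightarrow\text{(5a)}\Rightarrow\text{(5b)}$ hold by definition.

$\text{(5b)}\Rightarrow(4)$. The projective dimension of $S/I$ is at least $e$, so $\beta_{e,j}(Y)\neq0$ for some $j$. We have $j\geq q$ because $I_q=0$, and $j\leq q$ by (5b). The strand is no longer than $e$ by Proposition \ref{restriction}.

$\text{(3c)}\Rightarrow(6)$ and $(4)\Rightarrow(6)$. The coefficients of a multihomogeneous form are scalar multiples of monomials. By Proposition \ref{restriction}, it is thus enough to find a nonzero multihomogeneous element in the image of $Z_p(I)\hookrightarrow Z_p(J)$ for some $p$. Under (3c), the image is the whole nonzero multigraded space $Z_p(J)$. Under (4), take $p=e$. The image is nonzero, and by Lemma \ref{star} all of $Z_e(J)$ has the multidegree of $x_1\cdots x_n$.

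$(1)\Rightarrow(6)$. We use induction on $e$. If $e=1$, then $Y$ is a hypersurface of degree $q+1$, so $N=J_{q+1}=k\cdot x_1\cdots x_{q+1}$ by \eqref{N}. If $e\geq2$, then $S^q(X_{z_n})$ has minimal degree by Corollary \ref{degree}. Its ideal is $I\cap k[x_1,\ldots,x_{n-1},y]$, and $z_1,\ldots,z_{n-1}$ map to general points of $X_{z_n}$. By induction, this ideal contains a form of degree $q+1$ that becomes a monomial at $y=0$.
\end{proof}

Together with Proposition \ref{restriction}, the equivalence of (1) and (4) gives the generalized $K_{p,1}$ theorem.

\begin{Cor}[{\cite[Theorem 1.6]{CK}}]
We have $\beta_{p,q}(Y)=0$ for $p>e$, and $\beta_{e,q}(Y)\neq0$ exactly when $Y$ has minimal degree.
\end{Cor}

\begin{Ex}
For the rational normal curve in $\PP^{e+2q-1}$, the maximal minors of the $(q+1)\times n$ Hankel matrix vanish on $Y$. On $\Lambda$ this matrix factors as $M\cdot\operatorname{diag}(x_1,\ldots,x_n)\cdot M'$, with Vandermonde matrices $M$ and $M'$ of sizes $(q+1)\times n$ and $n\times n$. After cancelling $M'$, the minors are nonzero multiples of the generators of $J$, as (7) predicts.
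\end{Ex}

\section{The generalized Bronowski's conjecture}

Part (1) of Theorem \ref{bron} is now immediate. For part (2) we build an equation from its derivatives, as in \cite[Lemma 3.5]{CK}, but do so in one step.

\begin{proof}[\bf Proof of Theorem \ref{bron}]
(1) As in the proof of $(1)\Rightarrow(6)$ above, condition (6) for $X_{z_n}$ implies condition (6) for $X$.

(2) By Corollary \ref{degree}, applied repeatedly, the projection of $X$ from $q-1$ general tangent spaces and $e-1$ general points is a quadric hypersurface. By (1), we may replace $X$ with its projection from these points and assume $e=1$. We must find a nonzero form of degree $q+1$ in $I$.

In this proof only, take $r+1$ general points $z_i\in X$ as coordinate points, with coordinates $x_i$. For a set $A$ of $q$ indices, the spaces $\TT_{z_a}X$, $a\in A$, span a hyperplane $h_A=0$, and $h_A(z_j)\neq0$ for $j\notin A$. For a set $E$ of $q-1$ indices, let $Q_E$ be the equation of the projection of $X$ from $\langle\TT_{z_a}X:a\in E\rangle$. It vanishes at all coordinate points, so
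$$
Q_E=\sum_{\{i,j\}\cap E=\emptyset,\ i<j}c^E_{ij}x_ix_j,\qquad c^E_{ji}:=c^E_{ij}.
$$
For $i\notin E$, the form $\partial Q_E/\partial x_i$ defines the tangent hyperplane to this quadric at its smooth point $z_i$, so it is a nonzero multiple of $h_{E\cup\{i\}}$. Hence all $c^E_{ij}$ are nonzero, and
\begin{equation}\label{ratio}
c^E_{il}/c^E_{ij}=h_{E\cup\{i\}}(z_l)/h_{E\cup\{i\}}(z_j).
\end{equation}

The sets $B$ of $q+1$ indices are the vertices of the hypersimplex $\{t\in[0,1]^{r+1}:\sum t_i=q+1\}$. Label its edge from $A\cup\{j\}$ to $A\cup\{l\}$ by $h_A(z_l)/h_A(z_j)$. Its $2$-faces are triangles, with vertices
$$
A\cup\{i\},\ A\cup\{j\},\ A\cup\{l\}\qquad\text{or}\qquad E\cup\{i,j\},\ E\cup\{i,l\},\ E\cup\{j,l\}.
$$
The product of the labels around a triangle is $1$: this is clear for the first kind, and follows from \eqref{ratio} for the second. Since the $2$-skeleton of a polytope is simply connected, there are $c_B\in k^\times$ such that each edge from $B$ to $B'$ has label $c_{B'}/c_B$.

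Put $F=\sum c_Bx_B$. By \eqref{ratio}, every partial derivative of $F$ of order $q-1$ is zero or a multiple of some $Q_E$. So the polarization of $F$ vanishes whenever two of its arguments are the same vector of $\widehat X$. This happens in each term of the expansion of $F(v_1+\cdots+v_q)$ with $v_i\in\widehat X$. Thus $F\in I$.
\end{proof}

\section{Del Pezzo higher secant varieties}

By Theorem \ref{main}, each condition of Theorem \ref{dP} excludes minimal degree. We therefore assume throughout this section that $Y$ does not have minimal degree.

\subsection{The residual variety}

Let $R$ be the union of the components of $Y\cap\Lambda$ that lie in no coordinate hyperplane, and let $I_R\subseteq P$ be its ideal. Then $N\subseteq I_R$, and $x_ig\in I_R$ implies $g\in I_R$.

\begin{Lem}\label{arcs}
The variety $R$ is nonempty, and the following hold for a squarefree form $h$ of degree $q-1$.
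\begin{enumerate}
\item[\normalfont(a)] If $h\in I_R$, then $h=0$.
\item[\normalfont(b)] If $x_A-x_ih\in I_R$, where $|A|=q$ and $h$ does not involve $x_i$, then $h$ involves only the variables indexed by $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
For each $E\subset[n]$ with $|E|=q-1$, we construct a formal arc $\gamma(t)$ in $\widehat Y\cap\widehat\Lambda$ whose $j$-th coordinate has order $0$ for $j\in E$ and order $1$ for $j\notin E$. Such an arc lies in $\widehat R$, and the lemma follows. Indeed, if $x_E$ occurs in $h$, then $h(\gamma(0))\neq0$, which gives (a). In (b), the forms $x_ih$ and $x_A$ then have orders $1$ and $|A\setminus E|$ along $\gamma$, so $E\subset A$.

Let $T=\langle\TT_{z_a}X:a\in E\rangle$. The variety $X_T$ has codimension $e$, and its degree is at least $e+2$ by Theorem \ref{bron}. By the general position theorem \cite[Chapter III, \S1]{ACGH}, a general $e$-plane meets $X_T$ transversally, in points of which any $e+1$ span the plane. In particular, the images of the $e+1$ general points $z_j$, $j\notin E$, span a general $e$-plane. Take a further point of its intersection with $X_T$, and lift it to a smooth point $z\in\widehat X$ at which the projection is smooth. Then
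$$
z+\sum_{a\in E}\xi_a=\sum_{j\notin E}v_jz_j
$$
with $\xi_a$ tangent to $\widehat X$ at $z_a$ and all $v_j\neq0$. By transversality, $y=(y_1,\ldots,y_m)$ maps $\widehat T+T_z\widehat X$ onto $k^m$.

Choose arcs $z_a(t)=z_a+t\xi_a+\cdots$ and $z(t)=z+\cdots$ in $\widehat X$. Then
$$
\gamma(t)=\sum_{a\in E}z_a(t)+tz(t)=\sum_{a\in E}z_a+t\sum_{j\notin E}v_jz_j+O(t^2)
$$
is an arc in $\widehat Y$ with $y(\gamma)=O(t^2)$. If $y(\gamma)=O(t^s)$ with $s\geq2$, the surjectivity above lets us cancel its $t^s$-term by changing the $z_a(t)$ in orders $\geq s$ and $z(t)$ in orders $\geq s-1$. In the limit, $y(\gamma)=0$.
\end{proof}

\begin{Def}
We call $R$ \emph{reciprocal} if, for each $B\subseteq[n]$ with $|B|=q+1$, the ideal $I_R$ contains a nonzero squarefree form $g_B$ of degree $q$ in the variables indexed by $B$.
\end{Def}

\begin{Prop}\label{model}
Suppose that $e\geq2$ and $R$ is reciprocal, and put $K=J\cap I_R$. Then $\ini(I)\subseteq K$. The ring $S/K$ has the Betti table in Theorem \ref{dP}(2), degree $d_{e,q}$ and sectional genus $(q-1)d_{e,q}+1$. Each $g_B$ is unique up to a scalar, and the forms $x_jg_B$ with $j\notin B$ generate $K$.
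\end{Prop}

\begin{proof}
The quotient $g_B/x_B$ is a linear relation among the functions $1/x_b$, $b\in B$, on $\widehat R$. Any $q$ of the functions $1/x_i$ are linearly independent by Lemma \ref{arcs}(a), so $g_B$ is unique up to a scalar. It also follows that coordinatewise inversion maps $\widehat R\cap(k^\times)^n$ into a $q$-dimensional subspace $L\subset k^n$ whose Pl\"ucker coordinates $\lambda_A$ are all nonzero. Every component of $Y\cap\Lambda$ has dimension at least $q-1$, so $\widehat R$ is the closure of the inverse of $L$. Thus $R$ is irreducible of dimension $q-1$, and $\ini(I)\subseteq K$ by Proposition \ref{key}. By Cramer's rule we may take
$$
g_B=\sum_{s=0}^q(-1)^s\lambda_{B\setminus\{i_s\}}x_{B\setminus\{i_s\}},\qquad B=\{i_0<\cdots<i_q\}.
$$

By Proudfoot and Speyer \cite[Theorem 4]{PS}, these forms are a universal Gr\"obner basis for the ideal of the inverse of $L$. The lexicographic initial ideal of $I_R$ is therefore generated by the squarefree monomials of degree $q$ in $x_1,\ldots,x_{n-1}$. So $\deg R=\binom{n-1}{q-1}$, and $S/K$ has degree $d_{e,q}$. By the computation in Lemma \ref{star}, the Betti numbers of $P/I_R$ other than $\beta_{0,0}$ lie in row $q-1$ and in columns at most $e$.

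Let $\omega$ be the canonical module of the Stanley--Reisner ring $P/J$. It is the kernel of the signed restriction map $\bigoplus_{|A|=q}k[x_a:a\in A]\to\bigoplus_{|E|=q-1}k[x_a:a\in E]$; see \cite[Section 5.7]{BH}. Dualizing the resolution in Lemma \ref{star}, we see that the Betti numbers of $\omega$ lie in row $0$ and columns less than $e$, except for $\beta_{e,q}(\omega)=1$. In particular, $\omega$ is generated by its part of degree $0$, which is spanned by the simplicial boundaries $\partial B$. The injective $P$-linear map $(f_A)\mapsto\sum\lambda_Ax_Af_A\in P/J$ sends $\partial B$ to $g_B$. Hence $\omega(-q)\cong(I_R+J)/J\cong I_R/K$, and there is an exact sequence
$$
0\longrightarrow\omega(-q)\longrightarrow P/K\longrightarrow P/I_R\longrightarrow0.
$$
As $K_q=0$ and $K$ has codimension $e$, the ring $P/K$ has a pure resolution of length $e$, with degrees $0,q+1,\ldots,q+e-1,e+2q$ and last Betti number $1$. The Herzog--K\"uhl formula \cite{HeK} gives, for $1\leq p\leq e-1$,
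$$
\beta_{p,q}(P/K)=\frac{(e+2q)\,(n-1)!}{q!\,(p-1)!\,(e-p-1)!\,(p+q)(n-p)}=b'_p.
$$
A general curve section of $V(K)\subset\PP^r$ has dualizing sheaf $\mathcal O(2q-2)$, which gives the genus.

Finally, the lexicographic leading monomials $x_jx_{B\setminus\{\max B\}}$ of the forms $x_jg_B\in K$ include all squarefree monomials of degree $q+1$ not divisible by $x_{n-1}x_n$. There are $\binom{n}{q+1}-\binom{n-2}{q-1}=b'_1$ of these, so the $x_jg_B$ span $K_{q+1}$, which generates $K$.
\end{proof}

The inequality in the next lemma, with its induction, is \cite[Proposition 6.1]{CK}.

\begin{Lem}\label{almost}
For $e\geq1$ we have $\deg Y\geq d_{e,q}$. If equality holds, then $R$ is reciprocal.
\end{Lem}

\begin{proof}
Suppose first that $e=1$ and $I=(f)$. The form $f|_\Lambda$ is nonzero by Proposition \ref{key}. It has degree greater than $q+1$ and involves only $q+1$ variables, so $\deg_{x_i}f\geq2$ for some $i$. Since the $z_i$ are general, $\deg\pi_z=\deg_{x_i}f$ for all $i$, and this number is at least $2=d_{0,q}$.

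For any $e$, induction on $e+q$ and Theorem \ref{bron} now show that the two summands in Lemma \ref{proj} are at least $d_{e-1,q}$ and $d_{e,q-1}$, where $d_{e,0}=1$. These numbers add up to $d_{e,q}$.

If equality holds, then it holds for both summands. Projecting successively from the $z_j$ with $j\notin B$, we obtain a hypersurface whose equation $f\in I$ has degree $d_{1,q}=2q+1$, and degree $2$ in each $x_b$, $b\in B$. By Proposition \ref{key} for this hypersurface, $f|_\Lambda$ is nonzero and divisible by $x_B$. We can take $g_B=f|_\Lambda/x_B$.
\end{proof}

\subsection{Syzygetic characterization}

\begin{proof}[\bf Proof of Theorem \ref{dP}]
We add two conditions, parallel to those of Theorem \ref{degeneration}.
\begin{enumerate}
\item[$(6')$] $N$ contains a nonzero form $x_jg$, where $g$ involves at most $q+1$ variables.
\item[$(7')$] $R$ is reciprocal and $\ini(I)=K$.
\end{enumerate}
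By Proposition \ref{model} and (F4), condition $(7')$ implies (1) and (2). Since $b'_e=0$, the implications $(2)\Rightarrow\text{(3a)}\Rightarrow\text{(3b)}\Rightarrow\text{(3c)}$ and $(2)\Rightarrow(4)$ are clear. Four implications remain.

\smallskip
$(6')\Rightarrow(7')$. By \eqref{N} and Lemma \ref{symmetry}, for every $B$ with $|B|=q+1$ and every $j\notin B$, the space $N$ contains a nonzero $x_jg$ with $g$ squarefree in the variables indexed by $B$. So $R$ is reciprocal, and $N$ contains the generators $x_jg_B$ of $K$.

\smallskip
$\text{(3c)}\Rightarrow(6')$. Let $D$ range over the $p$-element subsets of $[n]$ containing $n$. Put $\theta_D=\delta(dx_D)$, where $dx_D=\bigwedge_{i\in D}dx_i$, and fix an index $i(D)\notin D$. If each $g^D$ is a squarefree form of degree $q$ in the variables outside $D$, then $\sum g^D\theta_D$ lies in $Z_p(J)$, and its coefficient at $dx_{D\setminus\{n\}}$ is $\pm x_ng^D$. Let $U$ be the space of those sums in which each $g^D$ is divisible by $x_{i(D)}$. Then
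$$
\dim U=\binom{n-1}{p-1}\binom{n-p-1}{q-1}=b_p-b'_p,
$$
and $U\cap Z_p(I)|_\Lambda=0$ by Lemma \ref{arcs}(a). So (3c) gives $Z_p(J)=U\oplus Z_p(I)|_\Lambda$. Fix $D$. As $p\leq e-1$, there is a set $A$ of $q$ indices outside $D\cup\{i(D)\}$. Decomposing $x_A\theta_D$ and taking the coefficient at $dx_{D\setminus\{n\}}$, we find that $x_n(x_A-x_{i(D)}h)\in N$ for some squarefree $h$ not involving $x_{i(D)}$. Now Lemma \ref{arcs}(b) gives $(6')$.

\smallskip
$(4)\Rightarrow(6')$. Following the idea in \cite[Section 6]{CK}, we show that otherwise the resolution would stop too early. Recall that the linear strand of the resolution has terms $Z_p(I)\otimes S(-p-q)$. At a vector $w$, its differentials are contraction with $w$ for $p\geq2$ and evaluation at $w$ for $p=1$; see \cite[Chapter 7]{Eis}. By (4), these are the full terms of the resolution for $1\leq p\leq e-1$. The resolution has length at least $e$, so for every $w\neq0$ the differential at $w$ kills some nonzero $\eta\in Z_{e-1}(I)$.

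All coefficients of $\eta$ vanish at $w$. This is clear for $e=2$. For $e\geq3$, take coordinates $t_0,\ldots,t_r$ with $w=(1,0,\ldots,0)$. Then $\eta$ does not involve $dt_0$, so the coefficient $\eta(w)$ of $t_0^{q+1}$ in $\eta$ is killed by $\delta$. But $\delta$ is injective on constant $(e-2)$-forms, so $\eta(w)=0$.

For $|C|=q+2$, let $I^C$ be the space of $f\in I_{q+1}$ such that $f|_\Lambda$ involves only variables indexed by $C$. By Lemma \ref{star}, the coefficient of $\eta$ at $dx_{[n]\setminus C}$ lies in $I^C$. If $\dim I^C\leq1$ for all $C$, then for general $w$ these coefficients are all zero. This means $\eta|_\Lambda=0$, contrary to Proposition \ref{restriction}. So $\dim I^C\geq2$ for some $C$. Given $j\in C$, there is a nonzero $f\in I^C$ such that $x_{C\setminus\{j\}}$ does not occur in $f|_\Lambda$. Then $f|_\Lambda$ is divisible by $x_j$, and $(6')$ holds.

\smallskip
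$(1)\Rightarrow(7')$. By Lemma \ref{almost} and Proposition \ref{model}, $R$ is reciprocal, and the ideals $\ini(I)\subseteq K$ have the same degree and sectional genus. So the two leading coefficients of the Hilbert polynomials of their quotient rings agree, and $M=K/\ini(I)$ has dimension at most $\dim S/I-2$. We show that $M=0$ by a standard depth argument (compare \cite{Kol}).

The extended Rees algebra $\mathcal R=(S/I)[t,y_1/t,\ldots,y_m/t]$ is a domain with $\mathcal R/t\mathcal R=S/\ini(I)$. Suppose that $M\neq0$, let $\mathfrak p$ be a minimal prime of its support, and put $O=\mathcal R_{\mathfrak p}$. In the exact sequence
$$
0\longrightarrow M_{\mathfrak p}\longrightarrow O/tO\longrightarrow(S/K)_{\mathfrak p}\longrightarrow0,
$$
the first term has finite length, and the last is zero or Cohen--Macaulay of dimension at least $2$. Hence $H^0_{\mathfrak p}(O/tO)=M_{\mathfrak p}$ and $H^1_{\mathfrak p}(O/tO)=0$, and we get an exact sequence
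$$
0\longrightarrow M_{\mathfrak p}\longrightarrow H^1_{\mathfrak p}(O)\overset{t}{\longrightarrow}H^1_{\mathfrak p}(O)\longrightarrow0.
$$
The ring $O$ is a local domain of dimension at least $3$, essentially of finite type over $k$. So $H^1_{\mathfrak p}(O)$ is finitely generated by Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS}. It vanishes by Nakayama's lemma, and then $M_{\mathfrak p}=0$, a contradiction.
\end{proof}

\medskip

\noindent{\bf Some remarks.}
\begin{enumerate}
\item Proposition \ref{key} bounds the whole Hilbert function: $\dim(S/I)_j\geq\dim(S/J)_j$ for every $j$. By Theorem \ref{degeneration}, equality for all $j$ characterizes minimal degree.

\item If $e\geq2$ and $\deg Y=d_{e,q}$, then $\ini(I)\subseteq K$ by Lemma \ref{almost} and Proposition \ref{model}, whether or not $Y$ is del Pezzo. Comparing Hilbert polynomials recovers the upper bound $(q-1)d_{e,q}+1$ for the sectional genus found in \cite{CK}.
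\end{enumerate}

\end{document}
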